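# The second-order term of the fingerprinting capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Against $k$ colluders and over $q$ symbols, the fingerprinting capacity has leading term $(q-1)/(2k^2)$ nats. We determine the next term, for every fixed $q$ and for both joint and simple decoding, with no regularity assumption on the attack. It has order $k^{-5/2}$. Its coefficient is an explicit function of $q$ times the value of a one-dimensional Poisson variational problem. The term is positive for joint decoding and negative for simple decoding. We also prove finite-$k$ bounds showing that the leading term is valid whenever $q=o(k)$.

## 1. Introduction

### The game

Let $k,q\ge2$. Logarithms are natural. Given a probability vector $w$ on $q$ symbols, the colluders receive i.i.d. symbols $X_1,\dots,X_k$ with law $w$. Let $Z_y$ count the occurrences of $y$.

An *attack* outputs $Y=y$ with probability $\theta_y(Z)$, where $\theta_y(Z)=0$ if $Z_y=0$. For $q=2$ this is the Boneh–Shaw marking assumption, and for general $q$ it is the restricted digit model. The payoffs for joint and simple decoding are
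$$I^J(w,\theta)=\tfrac1k I(Z;Y),\qquad I^S(w,\theta)=I(X_1;Y).$$
By Moulin [11] and Huang–Moulin [6, Theorems 3 and 4, Lemma 1], the corresponding capacities are
$$C^\bullet_{k,q}=\min_\theta\max_w I^\bullet(w,\theta)=\max_P\min_\theta\int I^\bullet(w,\theta)\,P(dw),\qquad \bullet\in\{J,S\}.$$
We take this formula as the definition. Let $\Pi$ be the Dirichlet$(\frac12,\dots,\frac12)$ law, which for $q=2$ is the arcsine law. The *interleaving attack* is $\theta_y=Z_y/k$.

### Previous results

The main theorem of Huang and Moulin [6] is $C^J_{k,2}\sim1/(2k^2)$, assuming that the attack is sampled from a fixed twice differentiable function. Amiri and Tardos [1] stated the same constant, and the lower bound is known without that assumption (see [6, §V]).

Boesten and Škorić [2] obtained $(q-1)/(2k^2)$ for fixed $q$ under a similar assumption; see also [7]. Simple decoders attaining the leading term appear in [9, 12]. Ibrahimi, Škorić and Oosterwijk [8] give a sufficient code length that approaches its asymptote at a rate of about $k^{-1/2}$. To my knowledge, neither the order nor the sign of the second term of the capacity had been determined.

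The standard upper-bound argument uses the pointwise limit of the interleaving payoff, and that limit is not uniform. For $q=2$ and $w_1=1/k$, one has $k^2I^J\to\mathbb E[N\ln N]=0.573\ldots$, where $N$ is Poisson with mean $1$. This boundary effect is not new: see [4, 5], and I recall it being noted by Laarhoven as well. It is the source of the second term.

### New results

**Theorem 1.** There is an absolute constant $A_0$ such that, for all $k,q\ge2$,
$$\frac{q-1}{2k^2}\Big(1-7\sqrt{\tfrac{q-1}{k}}\Big)\le C^S_{k,q}\le C^J_{k,q}\le\frac{q-1}{2k^2}\Big(1+2A_0\sqrt{\tfrac qk}\Big)^2 .$$
The prior $\Pi$ guarantees the lower bound.

To state the main result, put
$$\Psi(x,y)=x\ln(x/y)-x+y,\qquad \operatorname{Ent}F=\mathbb E\,\Psi(F,\mathbb EF).$$
Under $\mathbb E_\lambda$, let $N$ be Poisson with mean $\lambda$. A *profile* is a sequence $a(z)\ge0$, $z=0,1,\dots$, with $a(0)=0$ and $\gamma_a(\lambda):=\mathbb E_\lambda a(N)<\infty$ for all $\lambda$. Define
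$$E^J_\lambda(a)=\operatorname{Ent}a(N),\qquad E^S_\lambda(a)=\Psi\big(\mathbb E_\lambda[Na(N)],\lambda\gamma_a\big)=\lambda\Psi(\gamma_a+\gamma_a',\gamma_a).$$
Call $a$ *$\bullet$-feasible* if $E^\bullet_\lambda(a)\le\frac12$ for all $\lambda>0$. By Lemma 5 below, its *shift*
$$s(a)=\lim_{\lambda\to\infty}\big(\sqrt{\gamma_a(\lambda)}-\sqrt\lambda\big)\in[-\infty,\infty)$$
then exists. Let $\sigma^\bullet$ be the supremum of $s(a)$ over $\bullet$-feasible profiles. It depends on neither $k$ nor $q$.

**Theorem 2.** The constants $\sigma^J$ and $\sigma^S$ are finite. For every fixed $q\ge2$ and $\bullet\in\{J,S\}$,
$$\boxed{\;C^\bullet_{k,q}=\frac{q-1}{2k^2}-\frac{c_q\,\sigma^\bullet}{k^{5/2}}+o(k^{-5/2}),\qquad c_q=\frac{2}{B(\frac32,\frac{q-1}2)}\;}$$
where $B$ is the beta function. In particular $c_2=4/\pi$.

**Theorem 3.** $\sigma^J<-\frac1{40}$ and $\frac{\sqrt\pi}{16}\le\sigma^S\le\frac{7\pi}8$.

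**Corollary 4.** For fixed $q$ and large $k$,
$$C^S_{k,q}<\frac{q-1}{2k^2}<C^J_{k,q},\qquad C^J_{k,q}-C^S_{k,q}\sim c_q(\sigma^S-\sigma^J)k^{-5/2}.$$
Moreover, the rate guaranteed by $\Pi$ under joint decoding falls short of capacity by $\Theta(k^{-5/2})$.

In particular, the remainder $O(k^{-3})$ quoted for $C^S_{k,2}$ in the preprint [10] cannot hold. I do not obtain closed forms for $\sigma^J$ and $\sigma^S$.

## 2. Preliminaries

We use the following standard facts (see [3]). The function $\Psi$ is jointly convex, homogeneous and lower semicontinuous, and
$$(\sqrt x-\sqrt y)^2\le\Psi(x,y)\le\frac{(x-y)^2}y,\qquad \Psi(y+x,y)\ge\frac{x^2}{2(y+|x|/3)}.\tag{1}$$
The functional $\operatorname{Ent}F=\min_c\mathbb E\Psi(F,c)$ is convex, homogeneous, and decreases under conditional expectation. It satisfies
$$\operatorname{Ent}F\ge\mathbb E[FG]-\mathbb EF\,\ln\mathbb Ee^G.\tag{2}$$

For $F=F(Z)\ge0$, define under the bias $w$
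$$\mathcal E^J_w(F)=\operatorname{Ent}F,\qquad \mathcal E^S_w(F)=k\operatorname{Ent}\mathbb E[F\mid X_1].$$
Superadditivity of relative entropy with respect to a product measure gives $\mathcal E^S_w\le\mathcal E^J_w$. Taking $G=tN$ in (2) and optimizing over $t$ gives $E^S_\lambda\le E^J_\lambda$.

For an attack, write $F_y=k\theta_y$, $g_y(w)=\mathbb EF_y$ and $\lambda_y=kw_y$. Then
$$k^2I^\bullet(w,\theta)=\sum_y\mathcal E^\bullet_w(F_y),\qquad\sum_yg_y=k.\tag{3}$$

**Lemma 5.** If $a$ is feasible in either sense, then $s(a)$ exists in $[-\infty,\infty)$. At infinity, $\gamma_a=O(\lambda)$, $\gamma_a'=O(1)$ and $a(z)=O(z^{3/2})$.

*Proof.* From $E^S_\lambda\le\frac12$ and (1),
$$|\gamma_a'|\le\sqrt{\gamma_a/\lambda}+1/(3\lambda).$$
So $G(r)=\max\{\sqrt{\gamma_a(r^2)},r/2\}$ satisfies $G'\le1+2/(3r^2)$ almost everywhere. Thus $G(r)-r+2/(3r)$ is nonincreasing, which gives the limit and the first two bounds. Finally, $a(z)\le\gamma_a(z)/\mathbb P_z(N=z)$. ∎

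In the next two lemmas, $N$ has mean $\lambda$. It is either Poisson, in which case $v=1$, or binomial with $k\ge2$ trials, in which case $v=1-\lambda/k$.

**Lemma 6.** Let $\lambda\ge1$. Let $\mathcal I=[\lambda/2,3\lambda/2]$, intersected with $[0,k]$ in the binomial case. Suppose that:

- on $\mathcal I$, $b\ge b(\lambda)/K>0$ and $|b^{(j)}|\le Kb(\lambda)\lambda^{-j}$ for $0\le j\le4$;
- $|a-b|\le\eta\le b(\lambda)/(2K)$ at the integers of $\mathcal I$;
- $0\le a(z)\le Kb(\lambda)(1+z/\lambda)^2$ at all values $z$ of $N$.

Then
$$\mathbb E\Psi(a(N),b(\lambda))=v\,\frac{\lambda b'(\lambda)^2}{2b(\lambda)}+O_K\Big(\frac{v\,b(\lambda)}{\lambda^2}+\eta\Big).$$

*Proof.* Put $u=N/\lambda-1$. For a nonrandom $c=O_K(1)$,
$$\Psi(a(N),b(\lambda))=\frac{\lambda^2b'(\lambda)^2}{2b(\lambda)}u^2+b(\lambda)\big(cu^3+O_K(u^4)\big)+O_K(\eta).$$
This follows from Taylor's theorem when $|u|\le\frac12$, and from (1) and the growth bound otherwise. Now use $\mathbb Eu^2=v/\lambda$, $|\mathbb Eu^3|\le v/\lambda^2$ and $\mathbb Eu^4\le4v/\lambda^2$. ∎

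We will need the following special case. Suppose $a\ge0$, $|a(z)-z-h(z)|\le Me^{-z/M}$, and $|h^{(j)}(z)|\le Kz^{1/2-j}$ for $0\le j\le4$. Then, for $\lambda\ge\lambda_0(K,M)$,
$$\mathbb E\Psi\big(a(N),\lambda+h(\lambda)\big)=v\Big(\frac12+h'(\lambda)-\frac{h(\lambda)}{2\lambda}\Big)+O_K(1/\lambda).\tag{4}$$
The implied constant does not depend on $M$.

For $A\ge1$ define
$$\alpha_A(z)=\big(\sqrt{z+A^2}-A\big)^2=z-2A\big(\sqrt{z+A^2}-A\big)=\frac{z^2}{(\sqrt{z+A^2}+A)^2}.$$
This function is convex, and $0\le z-\alpha_A(z)\le2A\sqrt z$.

**Lemma 7.** There is an absolute constant $A_0\ge1$ such that, for all $A\ge1$ and all $\lambda$,
$$\operatorname{Ent}\alpha_A(N)\le\frac v2\cdot\frac{\lambda+A_0^2}{\lambda+A^2}.$$

*Proof.* For $\lambda\ge1$, the last formula for $\alpha_A$ shows that Lemma 6 applies to $a=b=\alpha_A$ with an absolute $K$. Moreover,
$$\frac{\lambda\alpha_A'(\lambda)^2}{\alpha_A(\lambda)}=\frac\lambda{\lambda+A^2},\qquad\frac{\alpha_A(\lambda)}{\lambda^2}\le\frac1{\lambda+A^2}.$$
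For $\lambda\le1$ we have $v\ge\frac12$, and (1) gives $\mathbb E\Psi(\alpha_A(N),A^{-2})\le A^{-2}\mathbb E(1+N^4)=O(A^{-2})$. ∎

In particular $\alpha_{A_0}$ is feasible, so $\sigma^\bullet\ge-A_0$. For $A\ge2A_0$,
$$E^\bullet_\lambda(\alpha_A)\le\frac12-\frac{A^2}{4(\lambda+A^2)}.\tag{5}$$

## 3. Proof of Theorem 1

### Upper bound

Let $a(0)=0$ and $a(z)>0$ for $1\le z\le k$. Consider the attack
$$\theta_y=a(Z_y)/S,\qquad S=\sum_xa(Z_x).$$
Put $\mu_y=\mathbb Ea(Z_y)$, and let $D$ be the relative entropy of $\theta(Z)$ with respect to $(\mu_y/\mathbb ES)_y$. We have the identity $\sum_y\Psi(a(Z_y),\mu_y)=SD+\Psi(S,\mathbb ES)$. Hence
$$I(Z;Y)\le\mathbb ED,\qquad\mathbb E[SD]\le\sum_y\operatorname{Ent}a(Z_y).\tag{6}$$

Take $a=\alpha_{A_0}$. By Lemma 7, the last sum is at most $\sum_y(1-w_y)/2=(q-1)/2$. By convexity,
$$S\ge q\,\alpha_{A_0}(k/q)\ge k\big(1+2A_0\sqrt{q/k}\big)^{-2}.$$
The upper bound follows.

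### Lower bound

Fix $y$, and let $F\ge0$ vanish when $Z_y=0$. We may assume $F\not\equiv0$. For interior $w$, put $g=\mathbb EF$, $\lambda=kw_y$ and $m=\mathbb E[F(Z_y-\lambda)]/g$. Writing $e_y$ for the $y$-th vertex of the simplex, we have
$$gm=w_y(e_y-w)\cdot\nabla g,\qquad m\ge1-\lambda.$$
Apply (2) to $\mathbb E[F\mid X_1]$ with $G=\tau(\mathbf 1_{X_1=y}-w_y)$, and use Bennett's bound on $\ln\mathbb Ee^G$. For $\tau\ge0$ this gives
$$\mathcal E^S_w(F)\ge g\big[\tau m-\lambda(1-w_y)(e^\tau-1-\tau)\big].\tag{7}$$
If $\lambda\le\frac14$, then $m\ge\frac34$, and the choice $\tau=\ln4$ gives
$$\mathcal E^S_w(F)\ge g\big(\tfrac m2+\tfrac14\big)\ge\tfrac58g.\tag{8}$$

Put $n=(q-1)/k$. For a Lipschitz function $\tau(\lambda)$, define the vector field $\mathbf V_y=\tau(kw_y)\,w_y(e_y-w)$ on the simplex. Identifying $\Pi$ with its density, which is proportional to $\prod_xw_x^{-1/2}$, we compute
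$$-\frac{\operatorname{div}(\Pi\mathbf V_y)}\Pi=(1-w_y)\Big(-\lambda\tau'-\frac\tau2\Big)+\frac n2\lambda\tau.\tag{9}$$
We use this as in the classical ground-state method for bounding a Dirichlet eigenvalue.

**Proposition 8.** $\displaystyle\int\mathcal E^S_w(F)\,d\Pi\ge\frac n2(1-7\sqrt n)\int g\,d\Pi$.

*Proof.* We may assume $n<1/49$. Put
$$\varepsilon=\tfrac32\sqrt n,\qquad r=\sqrt\lambda,\qquad\varphi(r)=r+\tfrac92-\tfrac1{2r}.$$
Take $\tau=(1-\varepsilon)/2$ for $r\le\frac12$, and $\tau=(1-\varepsilon)/(r\varphi(r))$ for $r\ge\frac12$. This function is Lipschitz.

Use (8) for $r<\frac12$ and (7) for $r\ge\frac12$. In both, separate off the term $\tau gm=\mathbf V_y\cdot\nabla g$ and integrate it by parts. There is no boundary term, because the flux through $\{w_x=t\}$ is $O(\sqrt t)$ as $t\to0$. It remains to bound the resulting coefficient of $g$.

For $r<\frac12$, the coefficient is at least
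$$\frac{\varepsilon m}2+\frac14-\frac{1-\varepsilon}4\ge\frac{5\varepsilon}8\ge\frac n2.$$

For $r\ge\frac12$ we have $\tau\le\min(\frac12,r^{-2})$. Therefore
$$-\lambda\tau'-\frac\tau2=(1-\varepsilon)\frac{\varphi'}{2\varphi^2},\qquad\lambda(e^\tau-1-\tau)\le\frac{\lambda\tau^2}2\Big(1+\frac\tau2\Big)\le(1-\varepsilon)^2\frac{\varphi'}{2\varphi^2}.$$
Put $\rho=r+\frac92\ge\varphi$. Since $\varphi'\ge1$ and $w_y/\rho^2\le1/k\le n$, the coefficient is at least
$$\frac{1-\varepsilon}2\Big[\frac\varepsilon{\rho^2}-\varepsilon n+n-\frac{9n}{2\rho}\Big]\ge\frac n2(1-\varepsilon)\Big(1-\varepsilon-\frac{81n}{16\varepsilon}\Big)\ge\frac n2(1-7\sqrt n).\qquad∎$$

Apply the proposition to each $F_y$ and sum, using (3). This completes the proof of Theorem 1.

## 4. The lower bound in Theorem 2

Let $T_k=k^2C^\bullet_{k,q}$, so that $T_k\to(q-1)/2$ by Theorem 1. Choose optimal attacks. Then $\sum_y\mathcal E^\bullet_w(F_y)\le T_k$ for all $w$. Pass to a subsequence that realizes $\liminf\sqrt k\,(T_k-\frac{q-1}2)$.

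Fix $y$. Under $\Pi$, write $w=te_y+(1-t)u$. Here $t$ has the Beta$(\frac12,\frac{q-1}2)$ density $\beta$, and $u$ is an independent Dirichlet$(\frac12,\dots,\frac12)$ vector on the other symbols. Let $\langle\cdot\rangle_{y,\lambda}$ denote the average over $u$ at $t=\lambda/k$.

Let $a_k(z)$ be the average over $u$ of $\mathbb E[F_y\mid Z_y=z]$. It does not depend on $t$, and $a_k(0)=0$. With $N_k\sim\mathrm{Bin}(k,\lambda/k)$, put
$$G_k(\lambda)=\langle g_y\rangle_{y,\lambda}=\mathbb Ea_k(N_k).$$

**Step 1: a limit profile.** By (8), $G_k(\frac14)\le\frac85T_k$. Averaging (7) with $\tau=1$ gives
$$\lambda(1-\lambda/k)G_k'(\lambda)\le T_k+\lambda G_k(\lambda).$$
By Gronwall's inequality, $G_k(\Lambda)$ is bounded for each fixed $\Lambda\ge1$. Hence
$$a_k(z)\binom kzk^{-z}\le C_\Lambda\Lambda^{-z}\qquad(k\ge2\Lambda).$$
Along a further subsequence, $a_k$ therefore converges pointwise to a profile $a^y$. By dominated convergence, $G_k(\lambda)\to\gamma_{a^y}(\lambda)$ and $\mathbb E[N_ka_k(N_k)]\to\mathbb E_\lambda[Na^y(N)]$. We arrange this for every $y$.

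**Step 2: the limit is feasible.** Conditioning and convexity give
$$\langle\mathcal E^J_w(F_y)\rangle_{y,\lambda}\ge\operatorname{Ent}a_k(N_k),\qquad\langle\mathcal E^S_w(F_y)\rangle_{y,\lambda}\ge\Psi\big(\mathbb E[N_ka_k(N_k)],\lambda G_k(\lambda)\big).$$
For the second inequality, keep only the term $X_1=y$ in the entropy. By Fatou's lemma and lower semicontinuity,
$$E^\bullet_\lambda(a^y)\le\liminf\langle\mathcal E^\bullet_w(F_y)\rangle_{y,\lambda}.$$
Since $T_k\to(q-1)/2$, feasibility will follow from
$$\liminf\sum_{x\ne y}\langle\mathcal E^S_w(F_x)\rangle_{y,\lambda}\ge\frac{q-2}2.\tag{10}$$

This is trivial for $q=2$. For $q\ge3$, draw $X_i'$ i.i.d. from $u$, and obtain $X_i$ by replacing $X_i'$ with $y$ independently with probability $t$. Put $\tilde F_x=\mathbb E[F_x\mid X']$.

The function $\tilde F_x$ is symmetric in $X'$, does not depend on $u$, and vanishes when $x$ is absent. Also $\mathbb E[\tilde F_x\mid X_1']$ is a conditional expectation of $\mathbb E[F_x\mid X_1]$, so $\mathcal E^S_u(\tilde F_x)\le\mathcal E^S_w(F_x)$. Proposition 8 for $q-1$ symbols bounds the sum in (10) below by
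$$\frac{q-2}{2k}(1-o(1))\big(k-G_k(\lambda)\big).$$
This proves (10). Hence $s(a^y)\le\sigma^\bullet$.

**Step 3: the flux.** Fix $L\ge2$ and let $\Delta_L=\{w:\ \lambda_x\ge L\text{ for all }x\}$. Take $\tau=1/(\lambda-1)$. For $\lambda\ge2$ we have $\lambda\tau\ge1$ and
$$-\lambda\tau'-\frac\tau2=\frac{\lambda+1}2\tau^2\ge\lambda(e^\tau-1-\tau).$$
Sum (7) over $y$, integrate over $\Delta_L$, and use (9) and $\sum g_y=k$. This gives
$$\Big(T_k-\frac{q-1}2\Big)\Pi(\Delta_L)\ge-\beta(L/k)\sum_x\Big\langle\mathbf 1_{\Delta_L}\sum_yg_y(\mathbf V_y)_x\Big\rangle_{x,L}.$$
On the face $\lambda_x=L$ of $\Delta_L$,
$$\sum_yg_y(\mathbf V_y)_x=\frac1k\Big[\frac{L\,g_x}{L-1}-\frac Lk\sum_yg_y\lambda_y\tau(\lambda_y)\Big]\le\frac1k\Big[\frac{L\,g_x}{L-1}-L\Big].$$
As $k\to\infty$, both $\Pi(\Delta_L)$ and $\langle\mathbf 1_{\Delta_L}\rangle_{x,L}$ tend to $1$, and $\beta(L/k)/k\sim c_q/(2q\sqrt{kL})$. Therefore
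$$\liminf\sqrt k\Big(T_k-\frac{q-1}2\Big)\ge-\frac{c_q}q\sum_x\frac{\frac L{L-1}\gamma_{a^x}(L)-L}{2\sqrt L}.$$
As $L\to\infty$, the $x$-th summand tends to $s(a^x)\le\sigma^\bullet$. So the left side is at least $-c_q\sigma^\bullet$. ∎

## 5. Giving a profile a smooth tail

A feasible profile may be very irregular. We now make its tail explicit at almost no cost in shift.

**Proposition 9.** Let $s_0<\sigma^\bullet$ be real. There is a real $s>s_0$ with the following property. For each $\varepsilon\in(0,1)$ and all large $A$, there are a profile $f$ and a constant $M$ such that:

1. $E^\bullet_\lambda(f)<\frac12$ for all $\lambda>0$;
2. $z/M\le f(z)\le Mz$;
3. $|f(z)-z-h(z)|\le Me^{-z/M}$, where $h(z)=2(1-\varepsilon/A)s\sqrt z-2\varepsilon(\sqrt{z+A^2}-A)$.

*Proof.* **Creating slack.** Take a feasible $a_0$ with $s(a_0)>s_0$, and put
$$a=\Big(1-\sum_{j\ge j_0}8^{-j}\Big)a_0+\sum_{j\ge j_0}8^{-j}\alpha_{4^j}.$$
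For large $j_0$, convexity and (5) give
$$E^\bullet_\lambda(a)<\tfrac12\ \text{ for all }\lambda,\qquad\lambda\big(\tfrac12-E^\bullet_\lambda(a)\big)\to\infty\ \text{ as }\lambda\to\infty.\tag{11}$$
Also $a(1)>0$. Since $\alpha_A(z)\ge z-2A\sqrt z$, we have $s:=s(a)>s_0$ if $j_0$ is large.

**Gluing.** Let $b(z)=\max\{z+2s\sqrt z,0\}$. For large $\lambda$,
$$\gamma_b=b+O(1),\qquad\gamma_b'=O(1),\qquad\gamma_b''=O(1/\lambda).$$
Here we use that derivatives of $\gamma_b$ are Poisson averages of finite differences of $b$. By (4) and (1), both $\mathbb E_\lambda\Psi(b(N),b(\lambda))$ and $E^J_\lambda(b)$ equal $\frac12+O(1/\lambda)$; they differ by $\Psi(\gamma_b(\lambda),b(\lambda))$.

For $0<\delta\le\frac12$, put $p=1-\delta$, $\chi=e^{-\delta\lambda}$ and
$$a_\delta(z)=p^za(z)+(1-p^z)b(z).$$
This cutoff is convenient because of the exact identity
$$\mathbb E_\lambda[p^NW(N)]=\chi\,\mathbb E_{p\lambda}W(N).\tag{12}$$
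Let $d=|\gamma_a(p\lambda)-b(p\lambda)|$, which is $o(\sqrt\lambda)$ uniformly in $\delta$. We claim that for $\lambda\ge L_0$,
$$E^\bullet_\lambda(a_\delta)\le\frac12+\frac{C\delta}{1+\delta\lambda}+C\delta\,d\,e^{-\delta\lambda/4}.\tag{13}$$
Here and in the proof of (13), $L_0$ and all constants are independent of $\delta$ and $\lambda$. We will use $(1-\chi)/\lambda\le2\delta/(1+\delta\lambda)$.

*Proof of (13) for simple decoding.* Write $\Gamma_a=(\gamma_a,\gamma_a')$. By (12), $\gamma_{a_\delta}(\lambda)=\gamma_b(\lambda)+\chi\,(\gamma_a-\gamma_b)(p\lambda)$. Differentiating and using Lemma 5,
$$\Gamma_{a_\delta}(\lambda)=\chi\Gamma_a(p\lambda)+(1-\chi)\Gamma_b(\lambda)+\Big(O(\chi\delta\lambda),\ O\big(\chi\delta(1+d)\big)\Big).$$
Both error components are $O(1)$. The map $(\gamma,x)\mapsto\lambda\Psi(\gamma+x,\gamma)$ is convex. Where $\gamma\asymp\lambda$ and $x=O(1)$, its partial derivatives are $O(1/\lambda)$ and $O(1)$ respectively. Hence
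$$E^S_\lambda(a_\delta)\le\frac\chi pE^S_{p\lambda}(a)+(1-\chi)E^S_\lambda(b)+C\chi\delta(1+d).$$
Since $E^S_\lambda(b)\le\frac12+C/\lambda$, this gives (13).

*Proof of (13) for joint decoding.* Put $F=a_\delta(N)$, $m_1=\gamma_a(p\lambda)$ and $m_2=b(\lambda)$. Then $m_1,m_2\asymp\lambda$, and $\kappa:=|m_1-m_2|\le d+C\delta\lambda$. Define
$$m=p^Nm_1+(1-p^N)m_2,\qquad\bar m=p^\lambda m_1+(1-p^\lambda)m_2,\qquad u=\ln(m/\bar m).$$
We have the identity
$$\Psi(F,\bar m)=\Psi(F,m)+(F-m)u+\Psi(m,\bar m).\tag{14}$$
By joint convexity and (12),
$$P:=\mathbb E_\lambda\Psi(F,m)\le\chi E^J_{p\lambda}(a)+\mathbb E_\lambda\Psi(b(N),m_2)-\chi\mathbb E_{p\lambda}\Psi(b(N),m_2).$$
For some $C_1$, the first of the two expectations on the right is at most $\frac12+C_1/\lambda$. The second is at least $E^J_{p\lambda}(b)\ge\frac12-C_1/\lambda$. By (11), $E^J_{p\lambda}(a)\le\frac12-2C_1/\lambda$ for large $\lambda$. Thus
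$$P\le\tfrac12+C_1(1-\chi)/\lambda.$$

Next, the mean value theorem gives
$$u^2\le C(\kappa\delta/\lambda)^2(N-\lambda)^2(p^N+\chi).$$
Let $W=a+b+\lambda$, so that $F+m\le CW(N)$. For $\mu\in\{p\lambda,\lambda\}$ and $t=\pm\mu^{-1/2}$,
$$\mathbb E_\mu\big[We^{t(N-\mu)}\big]=e^{\mu(e^t-1-t)}\,\mathbb E_{\mu e^t}W\le C\lambda.$$
Hence $\mathbb E_\mu[W(N-\mu)^2]\le C\lambda^2$, and so $\mathbb E_\mu[W(N-\lambda)^2]\le C\lambda^2(1+\delta\lambda)$. Using (12) again,
$$\mathbb E_\lambda[(F+m)u^2]\le C\zeta^2,\qquad\text{where }\zeta:=\delta\kappa e^{-\delta\lambda/4}=O(1).$$
By (1), $|F-m|\le\sqrt{2(F+m)\Psi(F,m)}$ and $\Psi(m,\bar m)\le Cmu^2$. Taking expectations in (14) and applying Cauchy–Schwarz,
$$E^J_\lambda(a_\delta)\le P+C\sqrt P\,\zeta+C\zeta^2\le P+C'\zeta.$$
This gives (13).

**Absorbing the error.** Since $d=o(\sqrt\lambda)$, (13) shows that for some $L$ and all small $\delta$,
$$E^\bullet_\lambda(a_\delta)\le\frac12+\frac\varepsilon8\cdot\frac{\sqrt\delta}{1+\delta\lambda}\tag{15}$$
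whenever $\lambda\ge L$.

As $\delta\to0$, $a_\delta\to a$ pointwise, dominated by $a+b$, which has polynomial growth. So $E^\bullet_\lambda(a_\delta)$ converges to the continuous function $E^\bullet_\lambda(a)<\frac12$, uniformly on compact subsets of $(0,\infty)$. Near $\lambda=0$ it is $O(\lambda\ln\frac1\lambda)$ uniformly in $\delta$, because $a_\delta(0)=0$ and $a_\delta(1)\ge a(1)/2$. Hence, for small $\delta$, (15) holds for all $\lambda>0$.

Now take $\delta=A^{-2}$ and
$$f=(1-\varepsilon/A)\,a_\delta+(\varepsilon/A)\,\alpha_A.$$
By (5), the second term supplies slack $\frac\varepsilon4\sqrt\delta/(1+\delta\lambda)$, which exceeds the error in (15). This proves property 1.

Property 3 holds because $a_\delta(z)-z-2s\sqrt z$ decays exponentially. Property 2 follows from property 3 and $\alpha_A(z)\ge\alpha_A(1)z$ for integers $z\ge0$. ∎

## 6. The upper bound in Theorem 2

Fix a real $s_0<\sigma^\bullet$ and apply Proposition 9. Choose $\varepsilon$ so small that $s_*:=(1-\varepsilon/A)s-\varepsilon>s_0$ for all $A\ge1$. The large parameter $A$ is fixed below.

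**The attack.** For $0\le t\le1$ define
$$U(t)=c_qs_*\int_0^1\sqrt{1-(1-t)x}\;x^{(q-3)/2}\,dx.$$
For $t<1$ this equals $c_qs_*(1-t)^{-(q-1)/2}\int_t^1\sqrt x\,(1-x)^{(q-3)/2}dx$. Hence
$$U(0)=2s_*,\qquad(1-t)U'(t)=\tfrac{q-1}2U(t)-c_qs_*\sqrt t.\tag{16}$$
The defining integral also gives $U(t)-U(0)=O(\sqrt t)$ and $t^jU^{(j)}(t)=O(1)$.

We use the attack $\theta_y=a_k(Z_y)/S$ of Section 3, with
$$a_k(z)=f(z)+\sqrt z\,\big(U(z/k)-2s_*\big),\qquad0\le z\le k.$$
Uniformly in $z$,
$$a_k(z)=f(z)\big(1+O(k^{-1/2})\big),\qquad a_k(z)=z+\sqrt z\,U(z/k)+O(1).$$
So for large $k$ the attack is well defined, $a_k(z)\asymp z$, and $S=k+O(\sqrt k)$. The increments of $a_k$ are uniformly bounded.

It suffices to bound the payoff along an arbitrary sequence $w=w^{(k)}$. Passing to a subsequence, assume $\lambda_y\to\ell_y\in[0,\infty]$ for every $y$.

**Reduction to single coordinates.** Put $R=\sum_y\sqrt{w_y}\,U(w_y)$. By Hoeffding's inequality, the event $\max_y|Z_y/k-w_y|\le k^{-1/4}$ fails with probability at most $2qe^{-2\sqrt k}$. On this event, $S=k+\sqrt k\,R+o(\sqrt k)$ uniformly.

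In (6) we have $0\le D\le\sum_y\theta_y\ln(C/w_y)$ and $\mathbb E\theta_y\le Cw_y$, where symbols with $w_y=0$ are omitted. By Jensen's inequality, $\mathbb ED^2=O(1)$. So the exceptional event contributes $O(e^{-\sqrt k})$ to $\mathbb ED$, and (6) gives
$$k^2I^J\le\Big(1-\frac{R+o(1)}{\sqrt k}\Big)\sum_y\operatorname{Ent}a_k(Z_y)+o(k^{-1/2}).\tag{17}$$

**Coordinates with $\ell_y=\infty$.** Apply (4) with the smooth part $h(z)+\sqrt z\,(U(z/k)-2s_*)$. Its constant $K$ depends only on $s$ and $q$. The error in (4) is therefore at most $C_2/\lambda_y$, with $C_2$ independent of $A$.

Fix $A$ large enough for Proposition 9 and such that $\varepsilon A\ge2C_2$. For large $\lambda$,
$$h'(\lambda)-\frac{h(\lambda)}{2\lambda}=-\frac{\varepsilon A}\lambda\Big(1-\frac A{\sqrt{\lambda+A^2}}\Big)\le-\frac{C_2}\lambda.$$
Since $(1-w_y)/\lambda_y=1/\lambda_y-1/k$, this term absorbs the error up to $O(1/k)$. The rest of the smooth part contributes $(1-w_y)\sqrt{w_y/k}\;U'(w_y)$. By (16),
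$$\operatorname{Ent}a_k(Z_y)\le\frac{1-w_y}2+\frac{\frac{q-1}2\sqrt{w_y}\,U(w_y)-c_qs_*w_y}{\sqrt k}+O(1/k).\tag{18}$$

If every $\ell_y$ is infinite, sum (18) over $y$ and substitute into (17). The terms containing $R$ cancel, leaving
$$k^2I^\bullet\le\frac{q-1}2-\frac{c_qs_*}{\sqrt k}+o(k^{-1/2}).\tag{19}$$
For simple decoding we have used $I^S\le I^J$.

**Coordinates with $\ell_y<\infty$.** Suppose that $\mathcal B=\{y:\ell_y<\infty\}$ is nonempty, and set $E^\bullet_0=0$. For $y\in\mathcal B$, dominated convergence shows that $\operatorname{Ent}a_k(Z_y)$ and $\mathcal E^J_w(F_y)$ both tend to $E^J_{\ell_y}(f)$.

We also have $\limsup\mathcal E^S_w(F_y)\le E^S_{\ell_y}(f)$. To see this, we may assume $w_y>0$. Let $g^x$ be the mean of $F_y$ when $X_1$ is set to $x$, and fix $x_0\ne y$. Then
$$\mathcal E^S_w(F_y)\le k\sum_xw_x\Psi(g^x,g^{x_0}).$$
For $x\ne y$, changing $X_1$ from $x_0$ to $x$ preserves $Z_y$ and changes $S$ by $O(1)$. So $g^x/g^{x_0}=1+O(1/k)$, and these terms total $O(1/k)$.

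The remaining term is $\lambda_y\Psi(g^y,g^{x_0})$. It tends to $E^S_{\ell_y}(f)$ if $\ell_y>0$. It tends to $0$ if $\ell_y=0$, since $g^y\asymp1$ and $g^{x_0}\asymp\lambda_y$.

Combine these limits with (17) and (18). For simple decoding, use also
$$k^2I^S\le k^2I^J+\sum_{y\in\mathcal B}\big(\mathcal E^S_w(F_y)-\mathcal E^J_w(F_y)\big).$$
In both games we obtain
$$\limsup k^2I^\bullet\le\frac{q-1-|\mathcal B|}2+\sum_{y\in\mathcal B}E^\bullet_{\ell_y}(f)<\frac{q-1}2.$$
So (19) holds in this case too.

We have shown that
$$\limsup\sqrt k\Big(k^2C^\bullet_{k,q}-\frac{q-1}2\Big)\le-c_qs_0\qquad\text{for every real }s_0<\sigma^\bullet.$$
Comparison with Theorem 1 at $q=2$ gives $\sigma^\bullet\le7\pi/8$. Letting $s_0\uparrow\sigma^\bullet$ completes the proof of Theorem 2. ∎

## 7. The signs: proofs of Theorem 3 and Corollary 4

### Simple decoding

Take $a(0)=0$ and
$$a(z)=z\Big(1+\tfrac14\int_0^1(1-t^2)^{z-1}dt\Big),\qquad z\ge1.$$
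Put $u=\frac14\int_0^1e^{-\lambda t^2}dt$ and $\eta=e^{-\lambda}/8\le u/2$. Then
$$\gamma_a=\lambda(1+u),\qquad\gamma_a'=1+\tfrac u2+\eta,\qquad s(a)=\sqrt\pi/16.$$

Let $x=\gamma_a'/\gamma_a$. Since $0.9\le\lambda x\le1$, we have $x/(1+x)\ge0.9/(1+\lambda)$. Convexity of $t\mapsto1/(1+tx)$ gives
$$\frac{2\Psi(1+x,1)}{x^2}=2\int_0^1\frac{1-t}{1+tx}\,dt\le1-\frac x{3(1+x)}\le1-\frac{0.3}{1+\lambda}.$$
Since $u^2\le\frac1{16}\min(1,1/\lambda)$, we also have
$$\lambda\gamma_ax^2=\frac{(1+u/2+\eta)^2}{1+u}\le1+\frac{u^2}4+2\eta\le1+\frac9{32(1+\lambda)}.$$
The product of the two left sides is $2E^S_\lambda(a)$, and $9/32<0.3$. So $a$ is $S$-feasible, and $\sigma^S\ge\sqrt\pi/16$.

### Joint decoding

We give a dual certificate. Let $\psi$ be the digamma function. For $x>0$,
$$0<\epsilon_x:=\psi(x+\tfrac12)-\ln x=\int_0^\infty\Big(\frac1t-\frac1{2\sinh(t/2)}\Big)e^{-xt}dt<\frac1{24x^2},\tag{20}$$
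because the bracket lies between $0$ and $t/24$. Define
$$\omega(\lambda)=\lambda^{-1/2}+\tfrac1{20}\lambda^{-3/2},\qquad\phi_z(\lambda)=e^{-\lambda}\lambda^z\ln(z/\lambda).$$
Let $\nu$ be the measure with an atom of mass $1.17$ at $\frac13$ and density $\omega$ on $[\frac12,\infty)$.

**Claim.** $\int\phi_z\,d\nu\ge0$ for every integer $z\ge1$.

Write this integral as $1.17\,\phi_z(\frac13)+H_z-R_z$, where $H_z=\int_0^\infty\phi_z\omega$ and $R_z=\int_0^{1/2}\phi_z\omega$. Then
$$H_z=\Gamma(z-\tfrac12)\Big[\frac1{20z-10}-(z-0.45)\,\epsilon_z\Big]>\frac{\Gamma(z-\frac12)}{120z}.$$
By (20), $H_1>0.136$, and $H_z>0.019$ for $z\ge5$.

On $[0,\frac12]$ we have $e^{-\lambda}\le1-\frac34\lambda$. With $j(t)=2^{-t}\big(t^{-1}\ln(2z)+t^{-2}\big)$, this gives
$$R_z\le\tfrac1{20}\,j(z-\tfrac12)+\tfrac{77}{80}\,j(z+\tfrac12)-\tfrac34\,j(z+\tfrac32).$$
Evaluating these elementary expressions gives:

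| $z$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| upper bound on $R_z$ | 0.441 | 0.115 | 0.044 | 0.018 |
| lower bound on $1.17\,\phi_z(1/3)$ | 0.306 | 0.166 | 0.068 | 0.025 |

This proves the claim for $z\le4$. For $z\ge4$ we have $\phi_{z+1}\le\phi_z$ on $(0,\frac12]$. So $R_z<0.018<H_z$ for $z\ge5$, and the claim follows.

Now let $a$ be $J$-feasible with finite shift $s$, and let $p=1-\delta\in(0,1)$. By (2),
$$\tfrac12\ge\mathbb E_{p\lambda}\big[a(N)\ln(N/(p\lambda))\big].$$
Integrate this against $e^{-\delta\lambda}\nu(d\lambda)$. Fubini's theorem applies because $a$ has polynomial growth. We get
$$\frac12\int e^{-\delta\lambda}d\nu\ge\sum_{z\ge1}\frac{a(z)p^z}{z!}\int\phi_z\,d\nu+\ln\frac1p\int e^{-\delta\lambda}\gamma_a(p\lambda)\,d\nu.$$
The sum is nonnegative by the claim. As $\delta\to0$, the left side is
$$\tfrac12\sqrt{\pi/\delta}+\tfrac12\big(1.17-0.9\sqrt2\big)+o(1).$$
Since $\gamma_a(\lambda)=\lambda+2s\sqrt\lambda+o(\sqrt\lambda)$, the last term is $\frac12\sqrt{\pi/\delta}+2s+o(1)$. Therefore
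$$\sigma^J\le\frac{1.17-0.9\sqrt2}4<-\frac1{40}.$$
This proves Theorem 3. ∎

### Proof of Corollary 4

The displayed assertions follow from Theorems 2 and 3. For the last assertion, play the interleaving attack against $\Pi$, and put $x=k+\frac{q-1}2$. The Dirichlet posterior gives $\mathbb E[\ln w_y\mid Z]=\psi(Z_y+\frac12)-\psi(x+\frac12)$. By (20),
$$k\int I^J\,d\Pi=\mathbb E\ln\frac{Z_Y}{kw_Y}<\ln\frac xk+\frac1{24x^2}<\frac{q-1}{2k}.$$
The last step uses $\ln(1+t)\le t-t^2/(2(1+t)^2)$ with $t=(q-1)/(2k)$.

Thus the rate guaranteed by $\Pi$ is below $(q-1)/(2k^2)$. By Theorem 1, it is within $O(k^{-5/2})$ of that value. By Theorems 2 and 3, the joint capacity exceeds that value by $\Theta(k^{-5/2})$. ∎

## References

1. E. Amiri and G. Tardos, *High rate fingerprinting codes and the fingerprinting capacity*, SODA 2009, 336–345.
2. D. Boesten and B. Škorić, *Asymptotic fingerprinting capacity for non-binary alphabets*, arXiv:1102.0445.
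3. S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
4. D. Braess and T. Sauer, *Bernstein polynomials and learning theory*, J. Approx. Theory 128 (2004).
5. T. Furon and L. Pérez-Freire, *Worst case attacks against binary probabilistic traitor tracing codes*, arXiv:0903.3480.
6. Y.-W. Huang and P. Moulin, *On the saddle-point solution and the large-coalition asymptotics of fingerprinting games*, arXiv:1011.1261.
7. Y.-W. Huang and P. Moulin, *On fingerprinting capacity games for arbitrary alphabets and their asymptotics*, ISIT 2012.
8. S. Ibrahimi, B. Škorić and J.-J. Oosterwijk, *Riding the saddle point: asymptotics of the capacity-achieving simple decoder for bias-based traitor tracing*, IACR ePrint 2013/809.
9. T. Laarhoven, *Capacities and capacity-achieving decoders for various fingerprinting games*, arXiv:1401.5688.
10. T. Laarhoven, *Asymptotics of fingerprinting and group testing: tight bounds from channel capacities*, arXiv:1404.2576.
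11. P. Moulin, *Universal fingerprinting: capacity and random-coding exponents*, arXiv:0801.3837.
12. J.-J. Oosterwijk, B. Škorić and J. Doumen, *A capacity-achieving simple decoder for bias-based traitor tracing schemes*, IACR ePrint 2013/389.
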